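\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label={\it(\roman*)},leftmargin=0.9cm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\title{The Construction of Matched Layers for Dispersive Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

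\begin{document}
\maketitle

\begin{abstract}
A stable, absorbing, perfectly matched layer is constructed for every constant coefficient symmetric hyperbolic system with a skew-adjoint term of order zero, and for every orientation of a planar interface. This includes the magnetized cold plasma and all lossless anisotropic Drude--Lorentz media, in which forward and backward waves may coexist. The layer is a finite system of differential equations with finite speed of propagation. It is proved that, truncated or not, it has no exponential growth and no loss of derivatives, with a constant independent of the absorption profile. Waves at smooth points of the characteristic variety are damped in the direction of their normal group velocity, apart from finitely many frequencies for each tangential wave number. Perfection comes from a change of variable in the Laplace transformed equation which differs from mode to mode. Stability is proved by the energy method, with a symmetrizer for the evanescent waves.
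\end{abstract}

\tableofcontents

\section{Introduction}

Waves in a lossless dispersive medium are described by first order systems with constant coefficients,
\begin{equation}\label{sys}
LU:=\partial_tU+\sum_{j=1}^dA_j\partial_jU+BU=F,\qquad
A_j=A_j^*,\quad B=-B^*,\quad U(t,x)\in\CC^N .
\end{equation}
The solution is wanted in a slab or half space $x_1\in I_0$ which carries the source. Outside, one would like to replace $L$ by a system which the waves enter without reflection and in which they die out.

The example to keep in mind is a cold plasma in a constant magnetic field. With normalized currents $\mathbf J_s$, plasma frequencies $\omega_s$ and cyclotron vectors $\boldsymbol\Omega_s$, it reads
\begin{equation}\label{plasma}
\partial_t\mathbf E-\nabla\times\mathbf H+\sum_s\omega_s\mathbf J_s=0,\qquad
\partial_t\mathbf H+\nabla\times\mathbf E=0,\qquad
\partial_t\mathbf J_s-\omega_s\mathbf E+\boldsymbol\Omega_s\times\mathbf J_s=0 .
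\end{equation}
Lossless Drude--Lorentz media, with any anisotropy, also have the form \eqref{sys}.

The usual layers replace $\partial_1$ by $(1+\sigma(x_1)\chi)^{-1}\partial_1$, where $\sigma\ge0$ and $\chi$ is a scalar function of the frequency. If $\Sigma'=\sigma$, the plane wave $e^{i(\omega t-kx_1+\eta\cdot x')}$ is multiplied by $e^{-ik\chi\Sigma}$. B\'erenger's choice \cite{Ber} is $\chi=1/(i\omega)$, which gives $e^{-k\Sigma/\omega}$. The wave is thus damped in the direction of its phase velocity, although it travels with its group velocity. When the normal components of the two have opposite signs the wave is called {\it backward}, and the layer amplifies it. This was established by B\'ecache, Fauqueux and Joly \cite{BFJ}, and for variable $\sigma$ by Halpern, Petit-Bergez and Rauch \cite[\S5]{HPR}.

In a dispersive medium one can try to choose $\chi$ so that $\Im\chi$ changes sign in the backward bands. Following Cummer \cite{Cum}, this was carried out for isotropic media by B\'ecache, Joly and Vinoles \cite{BJV}, and for a class of two dimensional anisotropic media by B\'ecache and Kachanovska \cite{BK}. No scalar $\chi$ can succeed when a forward and a backward wave have the same $(\omega,\eta)$, as happens in a plasma. B\'ecache, Joly and Kachanovska \cite{BJK} overcame this in the limit of a strong magnetic field, where the system splits into parts that can be treated separately. The layers of Appel\"o, Hagstrom and Kreiss \cite{AHK} are perfectly matched for general first order systems, but their stability has to be examined case by case. At a single frequency, backward modes of a waveguide can be corrected one at a time \cite{BCL}. See \cite{DK,HKW} for further references. We know of no stable layer for \eqref{plasma} with a finite field of general direction, nor for general anisotropic Drude--Lorentz media.

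We prove that {\it every} system \eqref{sys} has one. There is no hypothesis on the multiplicities, on the rank of $A_1$, or on the resonances of the medium. The precise statement is Theorem \ref{main}.

The starting point is the proof of perfection in \cite[\S3.5]{HPR}, which builds on Diaz and Joly \cite{DJ}. For real values of the Laplace variable $\tau$, a $\tau$ dependent change of variable conjugates the layer to the free equation. Analytic continuation in $\tau$ does the rest. Dispersive media are not considered in \cite{HPR}. But nothing in the argument requires that all modes undergo the same change of variable, and in \S\ref{sec:perf} we give each mode its own.

To use this freedom we need a matrix which preserves the modes, and whose eigenvalues have the signs of their group velocities. In \S\ref{sec:Y} such a matrix is found which is polynomial in $(\omega,\eta)$. Its degree is high, so it must be multiplied by a rapidly decaying causal factor. To preserve the signs, the factor must have positive real part at real frequencies. Here is the main obstacle: a rational function with these properties and no poles in $\Re\tau\ge0$ cannot decay faster than $1/\tau$. In \S\ref{sec:layer} we allow the factor to have poles on the imaginary axis, placed at frequencies where all waves are forward. Their residues have the wrong sign, and are outweighed by those of a lossless scalar stretching. This step was suggested by the reactance functions of Foster \cite{Fos} and by Darlington's synthesis of circuits \cite{Dar}.

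The resulting layer is not dissipative on evanescent waves. In \S\ref{sec:energy} they are controlled by a symmetrizer in the manner of Kreiss \cite{Kre}. It is given by an explicit formula and needs no block structure condition.

\medskip\noindent
{\bf Open problem.} {\sl Our layers absorb in one direction. We do not know how to join two of them at a corner.}

\section{The layer and its symbol}

\subsection{Reduction to an ordinary differential equation}

Write $x=(x_1,x')$ and $L=A_1\partial_1+L'$, and suppose $A_1\neq0$. The Fourier--Laplace transform replaces $\partial_t$ by $\tau$ and $\partial_{x'}$ by $i\eta$. The symbol of $L'$ is
\[
K=\tau+iH(\eta),\qquad H(\eta):=\sum_{j\ge2}\eta_jA_j-iB=H(\eta)^* .
\]
Put $\rho:=(1+|\eta|^2)^{1/2}$ and fix $h\ge1$ with $\|H(\eta)\|\le h\rho$. Functions of $\omega$ are regarded as functions of $\tau$ through $\tau=i\omega$. For a matrix, $\Re X:=(X+X^*)/2$. Positive constants $C,c$ depend only on $L$ unless otherwise stated.

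As in \cite[\S4.1]{HPR}, split $\CC^N=\operatorname{Range}A_1\oplus\operatorname{Ker}A_1$. Write $U=(u,U_{II})$ and $A_1=A\oplus0$, and denote the blocks of $H$ by $H_{ij}$. Define
\[
\ell:=\det(\omega+H_{22}),\qquad R:=H_{12}(\omega+H_{22})^{-1},\qquad
Z:=\omega+H_{11}-RH_{21},\qquad M:=A^{-1}Z,
\]
with $\ell=1$ and $R=0$ when $A_1$ is invertible. Where $\ell\ne0$, the transformed equation $LU=0$ is equivalent to
\begin{equation}\label{free}
\frac{du}{dx_1}+iMu=0,\qquad U_{II}=-(\omega+H_{22})^{-1}H_{21}u .
\end{equation}

The dispersion relation is the vanishing of the real polynomial
\begin{equation}\label{det}
\det\big(\omega-kA_1+H(\eta)\big)=\ell\,\det A\,\det(M-k).
\end{equation}
Let $p(\omega,k,\eta)$ be the product of its distinct irreducible factors, normalized to be monic in $\omega$. It is real and of degree at most $N$. By {\it roots} we mean the roots in $k$. At a real zero of $p$ with $p_\omega\ne0$, the normal group velocity is $\mathbf v:=\partial\omega/\partial k=-p_k/p_\omega$.

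\begin{definition}
A real point $(\omega,\eta)$ is {\bf regular} when $\ell\neq0$ and the roots are simple.
\end{definition}

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item Where $\ell\ne0$, the roots are the eigenvalues of $M$, and $p(\omega,M,\eta)=0$.
\item If $\omega$ is real and $|\omega|>h\rho$, then $\ell\neq0$ and all roots are real.
\item If $\Re\tau>0$, then $\ell\ne0$ and no root is real.
\item The regular points form an open set of full measure.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of $(i)$ follows from \eqref{det}. For real $|\omega|>h\rho$ the matrix $\omega+H$ is definite, and so is its Schur complement $Z$. Then $M$ is self-adjoint for the scalar product defined by $\pm Z$, hence diagonalizable with real eigenvalues. This proves $(ii)$, and shows that the rational function $p(\omega,M,\eta)$ vanishes on a real open set. So it vanishes identically. Part $(iii)$ holds because hermitian matrices have real spectrum. Finally $p$ has no repeated factor, so its discriminant in $k$ is a nonzero polynomial. This gives $(iv)$.
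\end{proof}

\subsection{A multiplier with the sign of the group velocity}\label{sec:Y}

With $n:=N+1$ and $b:=2N(N+1)$, define
\begin{equation}\label{defY}
y(\omega,k,\eta):=-\ell^{2n}p_\omega p_k,\qquad Y:=y(\omega,M,\eta),\qquad \cY:=AY\oplus0 .
\end{equation}
On a propagating wave with $p_\omega\neq0$, the eigenvalue of $Y$ is $\ell^{2n}p_\omega^2\,\mathbf v$.

The polynomials $\ell$, $\ell M$ and $p_\omega p_k$ have degrees at most $N-1$, $N$ and $2N-2$. Therefore $\cY$ is a polynomial in $(\omega,\eta)$, of degree at most $2n(N-1)+2N-2\le b$. At real points $M^*A=AM$, so $\cY$ is hermitian there.

The next result says that only the evanescent waves prevent $\cY$ from being nonnegative. It also provides their symmetrizer. Write $k_j$ for the roots and $y_j:=y(\omega,k_j,\eta)$. A prime on a sum restricts it to the nonreal roots.

\begin{prop}\label{prop:Y}
At each regular point there are matrices $\beta_j$ with the following properties.
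\begin{enumerate}
\item $\beta_jM=k_j\beta_j$ and $\beta_jY=y_j\beta_j$.
\item $AY\ge-\sum'\beta_j^*\beta_j$. Moreover $y_j\neq0$ when $k_j$ is real.
\item Let $S:=-\sum'\beta_j^*\beta_j/\Im k_j$. If $|\omega|\le h\rho$, then
\[
\|S\|\,(1+\|R\|)\le C\rho^b,\qquad\text{and}\qquad |y_j|\le C\rho^b\,|\Im k_j|\quad\text{for nonreal }k_j .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppress $(\omega,\eta)$. Let $P(k)$ be the polynomial in $M$ and $k$ obtained by putting $X=M$ in $(p(X)-p(k))/(X-k)$. By Lemma \ref{lem:roots}, $M$ is diagonalizable. If $\Pi_j$ are its spectral projectors, then $P(k_j)=p_k(k_j)\Pi_j$. Since $\partial_\omega Z=I+RR^*$ is positive, we may set
\[
\beta(k):=\ell^n(\partial_\omega Z)^{1/2}P(k),\qquad \beta_j:=\beta(k_j).
\]
Part $(i)$ is immediate.

\smallskip\noindent$(ii)$ Differentiate $M\Pi_j=k_j\Pi_j$ in $\omega$ and multiply on the left by $\Pi_j$ to find
\[
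\Pi_j(\partial_\omega M)\Pi_j=(\partial_\omega k_j)\,\Pi_j,\qquad \partial_\omega k_j=-p_\omega(k_j)/p_k(k_j).
\]
Because $p$ is real and $M^*A=AM$, one has $P(\bar k)^*A=AP(k)$. Hence
\begin{equation}\label{bb}
\beta(\bar k_j)^*\beta(k_j)=\ell^{2n}A\,P(k_j)(\partial_\omega M)P(k_j)=y_j\,A\Pi_j .
\end{equation}
Summing gives $AY=\sum_j\beta(\bar k_j)^*\beta(k_j)$. A real root contributes a nonnegative matrix. That matrix is nonzero, so $y_j\ne0$. A conjugate pair $k,\bar k$ contributes the quadratic form
\[
2\Re\langle\beta(k)u,\beta(\bar k)u\rangle\ \ge\ -|\beta(k)u|^2-|\beta(\bar k)u|^2 .
\]

\smallskip\noindent$(iii)$ For $|\omega|\le h\rho$, Cramer's rule shows that $\Lambda:=C\rho^N/|\ell|$ bounds each of $\rho$, $|\omega|$, $\|M\|$ and $1+\|R\|$. On the disk $|k|\le\Lambda$, which contains the roots, it follows that
\[
\|\beta\|+\|\partial_k\beta\|\le C|\ell|^n\Lambda^N,\qquad |p_\omega|+|p_{kk}|\le C\Lambda^N .
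\]
In $S$, group each root with its conjugate. A pair contributes
\[
\frac{\beta(\bar k)^*\beta(\bar k)-\beta(k)^*\beta(k)}{\Im k},
\]
whose norm is at most $C\ell^{2n}\Lambda^{2N}$ by the mean value inequality. Next, since $p(k_j)=p(\bar k_j)=0$, Taylor's formula gives $|p_k(k_j)|\le|\Im k_j|\max|p_{kk}|$ for nonreal $k_j$. Thus $|y_j|\le C\ell^{2n}\Lambda^{2N}|\Im k_j|$. Both estimates follow, because $\ell^{2n}\Lambda^{2N+1}\le(\ell\Lambda)^{2n}=C\rho^b$.
\end{proof}

\subsection{The equations in the layer}\label{sec:layer}

Fix an integer $m$ with $4m-2\ge b$, and put $\kappa:=\max(2h,6m)$. Introduce the tangential operators
\[
\Box_j:=\partial_t^2+j^2\kappa^2(1-\Delta_{x'}),\qquad
Q_0:=\Box_1\cdots\Box_m,\qquad
Q_1:=Q_0+2\partial_t\sum_{j=1}^m\prod_{l\ne j}\Box_l .
\]
Let $\cY(\partial)$ be the differential operator in $(t,x')$ with symbol $\cY$. For $x_1$ in an interval $I$, bounded or not, the layer is the system
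\begin{equation}\label{layer}
\begin{gathered}
LU+\sigma(x_1)\Big(L'\sum_{j=1}^mV_j+\eps\,\cY(\partial)W\Big)=F,\\
\Box_jV_j=(1-\Delta_{x'})U\quad(1\le j\le m),\qquad Q_0Q_1W=U .
\end{gathered}
\end{equation}
The auxiliary equations contain no derivative in $x_1$, so they are needed only where $\sigma\ne0$. Denote by $\pi_\pm$ the spectral projectors of $A_1$ on its positive and negative eigenvalues. At finite ends of $I$ impose
\begin{equation}\label{bc}
\pi_-U=0\quad\text{at the right end},\qquad \pi_+U=0\quad\text{at the left end}.
\end{equation}

Let $\nu_a:=a\kappa\rho$ for $a=\pm1,\dots,\pm m$. The symbols of $Q_0$ and $Q_1$ are
\[
q_0=\prod_a(\tau-i\nu_a),\qquad q_1=q_0+\partial_\tau q_0=q_0(1+\psi),\qquad \psi:=\sum_a\frac1{\tau-i\nu_a}.
\]
For $\Re\tau>0$ one has $\Re\psi>0$, so $|q_1|\ge|q_0|>0$. Eliminating the auxiliary unknowns from the transformed system yields
\begin{equation}\label{ode}
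\cL_\sigma U:=A_1\frac{dU}{dx_1}+KU+\sigma\,\cC\,U=F,
\end{equation}
where
\[
\cC:=\chi K+w\cY,\qquad \chi:=\sum_{j=1}^m\frac{\rho^2}{\tau^2+\nu_j^2},\qquad w:=\frac{\eps}{q_0q_1}.
\]
A solution in $e^{\gamma t}L^2$ of \eqref{layer}, \eqref{bc} means a function $U$ in that space whose transform on $\Re\tau=\gamma$ satisfies \eqref{ode}, \eqref{bc}. The transforms of $V_j$ and $W$ are then given by the auxiliary equations.

On the imaginary axis $q_0$ is real and $\partial_\tau q_0$ is imaginary. So, away from the poles,
\begin{equation}\label{axis}
\Im\chi(i\omega)=0,\qquad \Re w(i\omega)=\frac{\eps}{|q_1(i\omega)|^2}>0 .
\end{equation}
For $\Re\tau>0$ one has $\Re(\tau\chi)>0$, hence $1+\sigma\chi\neq0$. The equation $\cL_\sigma U=0$ is then equivalent to \eqref{free} with the first equation replaced by
\begin{equation}\label{red}
\frac{du}{dx_1}+(iM+\sigma G)u=0,\qquad G:=g(M),\qquad g(k):=i\chi k+w\,y(\omega,k,\eta).
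\end{equation}
In particular $G$ commutes with $M$.

\begin{theorem}\label{main}
There are $\eps>0$ and $C$, depending only on $L$, such that the following hold for every interval $I$ and every nonnegative $\sigma\in L^\infty(I)$. Denote by $U^0$ the solution of \eqref{sys} in the whole space.
\begin{enumerate}
\item {\bf Stability.} For every $\gamma>0$ and $F\in e^{\gamma t}L^2(\RR\times I\times\RR^{d-1})$, the problem \eqref{layer}, \eqref{bc} has exactly one solution in $e^{\gamma t}L^2$, and
\begin{equation}\label{stab}
\gamma\,\big\|e^{-\gamma t}\big(U,\sqrt\sigma\,V_1,\dots,\sqrt\sigma\,V_m,\sqrt\sigma\,W\big)\big\|_{L^2}\le C\,\|e^{-\gamma t}F\|_{L^2}.
\end{equation}
If $F$ vanishes for $t<0$, so does the solution.
\item {\bf Finite speed.} If $F\in L^2$ is supported in $\{t\ge0,\ |x-x_0|\le R_0\}$, then $U$ is supported in $\{|x-x_0|\le R_0+C(1+\|\sigma\|_\infty)t\}$.
\item {\bf Perfection.} Let $I=\RR$, let $\sigma$ vanish on an interval $I_0$, and let $F$ be supported in $x_1\in I_0$. Then $U=U^0$ for $x_1\in I_0$.
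\item {\bf Absorption.} Consider a plane wave solution of $LU=0$ with real $(\omega,k,\eta)$, such that $p_\omega\ne0$, $\ell\ne0$ and $\omega\neq\nu_a$ for all $a$. If $\Sigma'=\sigma$, its product with $e^{-g(k)\Sigma(x_1)}$ solves the homogeneous equations of the layer, and
\[
\Re g(k)=\alpha\,\mathbf v,\qquad \alpha:=\eps\,\ell^{2n}p_\omega^2/|q_1|^2>0 .
\]
\item {\bf Truncation.} Let $I=(-\infty,x_*)$ with $x_*>0$, let $\sigma=0$ for $x_1<0$, and let $F$ be supported in $x_1<0$. Put $\Sigma_*:=\int_0^{x_*}\sigma$. Let $\cK$ be a compact subset of
\[
\{(\tau,\eta):\Re\tau>0\}\ \cup\ \{(i\omega,\eta):(\omega,\eta)\text{ regular},\ \omega\ne\nu_a\text{ for all }a\}.
\]
At the points of $\cK$ with $\Re\tau>0$, the transforms at $x_1=0$ satisfy
\[
|u-u^0|\le C_\cK\,e^{-c_\cK\Sigma_*}\,|u^0|,
\]
with constants depending only on $L$ and $\cK$. Moreover $U\to U^0$ in $e^{\gamma t}L^2(\{x_1<0\})$ as $\Sigma_*\to\infty$, for every $\gamma>0$.
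\end{enumerate}
\end{theorem}

\begin{remark}
{\bf 1.} Estimate \eqref{stab} has the same form as the energy estimate for $L$. For sources supported in $t\ge0$, the choice $\gamma=1/T$ gives $\|U\|_{L^2(0<t<T)}\le CT\|F\|_{L^2(0<t<T)}$ for all $T$. The function $\sigma$ may be discontinuous and arbitrarily large.

\noindent{\bf 2.} The condition $p_\omega\ne0$ holds wherever $\omega$ is an eigenvalue of $kA_1-H(\eta)$ of locally constant multiplicity. For each $\eta$, the other two conditions in $(iv)$ exclude fewer than $N+2m$ frequencies.

\noindent{\bf 3.} The estimate in $(v)$ is uniform up to the imaginary axis and does not involve the thickness $x_*$. A lossless stretching, which only delays the reflected wave, cannot achieve this.
\end{remark}

\begin{example}
For the plasma \eqref{plasma}, $\operatorname{Ker}A_1$ consists of the components $\mathbf E_1,\mathbf H_1,\mathbf J_s$. The tangential derivatives do not couple these to each other, so $\ell$ depends on $\omega$ alone. Its finitely many zeros include the resonances at which a root $k$ becomes infinite. The theorem holds for any number of species and any strength and direction of the field.
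\end{example}

\section{Analysis of the layer by the energy method}\label{sec:energy}

In this section $\tau=\gamma+i\omega$ with $\gamma>0$ and $\omega$ real. A superscript $\circ$ means evaluation at $i\omega$. We suppose $\eps\le1$, and the constants $C,c$ do not depend on $\eps$. Put
\[
r:=\min_a|\tau-i\nu_a|\ \ge\gamma,\qquad \Gamma:=\rho^2\sum_a|\tau-i\nu_a|^{-2}\ \ge\rho^2/r^2 .
\]
The points $i\nu_a$ are at least $\kappa\rho$ apart. Every factor of $q_0$ but the smallest is therefore at least $c(|\tau|+\rho)$ in modulus, and
\begin{equation}\label{q0}
|q_0|\ge c\,r\,(|\tau|+\rho)^{2m-1}.
\end{equation}

\subsection{Estimates for the symbol}

\begin{lemma}\label{lem:symbol}
The zeros of $q_1$ lie in $\Re\tau\le-1/2$. If $\eps$ is small enough, the following hold.
\begin{enumerate}
\item For $\gamma\ge1$, $\ \Re\cC\ge\gamma\Gamma/8$.
\item For $\gamma\le1$, $\ \Re\cC\ge\gamma\Gamma/8+\eps\,|q_1^\circ|^{-2}\,\cY^\circ$.
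\item For $\gamma\le1$ and $|\omega|\le h\rho$,
\[
\Gamma\ge c,\qquad \|\cC-\cC^\circ\|\le C\gamma,\qquad \chi^\circ\ge\kappa^{-2},\qquad
\eps|q_1^\circ|^{-2}\le|w^\circ|\le\eps\rho^{-b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write
\[
(\tau-i\nu_a)(1+\psi)=(\tau-i\nu_a+1)+\sum_{a'\ne a}\frac{\tau-i\nu_a}{\tau-i\nu_{a'}} .
\]
On the circle $|\tau-i\nu_a+1|=1/2$ the last sum has modulus at most $\frac32(2m-1)/(\kappa-\frac32)<\frac12$. By Rouch\'e's theorem $q_1$ has exactly one zero $\tau_a$ inside. This accounts for all $2m$ zeros.

The stretching term has the expansion
\begin{equation}\label{foster}
\chi K=\frac{\rho^2}2\sum_a\frac{I+H/\nu_a}{\tau-i\nu_a}.
\end{equation}
Since $\|H\|\le|\nu_a|/2$, it follows that $\Re(\chi K)\ge\gamma\Gamma/4$. It remains to compare $T:=\cY/(q_0q_1)$ with this positive term.

\smallskip\noindent$(i)$ The degree of $\cY$ is at most $4m-2$. So \eqref{q0} and $|q_1|\ge|q_0|$ give $\|T\|\le C/r^2\le C\Gamma$. This proves $(i)$.

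\smallskip\noindent$(ii)$ Expand in partial fractions,
\begin{equation}\label{pf}
T=\sum_a\frac{X_a}{\tau-i\nu_a}+\sum_a\frac{\widetilde X_a}{\tau-\tau_a},\qquad
X_a=\frac{\cY}{(\partial_\tau q_0)^2}\bigg|_{\tau=i\nu_a},\qquad
\widetilde X_a=\frac{\cY}{q_0\,\partial_\tau q_1}\bigg|_{\tau=\tau_a}.
\end{equation}
The numerators of $X_a$ and $\widetilde X_a$ are $O(\rho^{4m-2})$, and their denominators have modulus at least $c\rho^{4m-2}$. So both are bounded.

The matrix $X_a$ is hermitian, because $\partial_\tau q_0$ is imaginary on the axis. Hence the real part of $X_a/(\tau-i\nu_a)$ equals $\gamma X_a/|\tau-i\nu_a|^2$, and vanishes on the axis. For the second sum, both $|\tau-\tau_a|$ and $|i\omega-\tau_a|$ are at least $1/2$. Since $\gamma\le1$, both are also at least $|\tau-i\nu_a|/6$. Therefore
\[
\Big|\frac1{\tau-\tau_a}-\frac1{i\omega-\tau_a}\Big|\le\frac{36\,\gamma}{|\tau-i\nu_a|^2}.
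\]
Together these give $\|\Re T-\Re T^\circ\|\le C\gamma\Gamma$. By \eqref{axis}, $\Re T^\circ=|q_1^\circ|^{-2}\cY^\circ$. This proves $(ii)$ for $\omega\ne\nu_a$, and for all $\omega$ by continuity.

\smallskip\noindent$(iii)$ Here $|\tau-i\nu_1|\le C\rho$, so $\Gamma\ge c$. Since $|\omega|\le\nu_1/2$, the poles in \eqref{foster} and \eqref{pf} are at distance at least $c\rho$ from the segment $[i\omega,\tau]$. Their residues are $O(\rho^2)$, which gives $\|\cC-\cC^\circ\|\le C\gamma$. Each term of $\chi^\circ$ is positive, and the first is at least $\kappa^{-2}$. Finally $|q_1^\circ|\ge q_0^\circ\ge\rho^{2m}$ and $4m\ge b$.
\end{proof}

\subsection{Stability}

Let $\cD$ be the space of $U\in L^2(I)$ with $u\in H^1(I)$ which satisfy \eqref{bc}.

\begin{prop}\label{prop:energy}
If $\eps$ is small enough, then for all $I$, $\sigma$, $\gamma>0$, $\omega$, $\eta$ and $U\in\cD$,
\begin{equation}\label{key}
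\gamma\int_I(1+\sigma\Gamma)|U|^2\,dx_1\le C\int_I|\cL_\sigma U|\,|U|\,dx_1 .
\end{equation}
\end{prop}

\begin{proof}
Both sides are continuous in $(\omega,\eta)$, so we may suppose that this point is regular. Put $F:=\cL_\sigma U$, and let $|u|_\partial^2$ be the sum of the values of $|u|^2$ at the finite ends of $I$. Take the real part of the scalar product of \eqref{ode} with $U$. Using \eqref{bc},
\begin{equation}\label{en1}
c\,|u|^2_\partial+\gamma\int|U|^2+\int\sigma\Re\langle\cC U,U\rangle\le\int|F||U| .
\end{equation}
If $\gamma\ge1$, Lemma \ref{lem:symbol}$(i)$ finishes the proof. If $\gamma\le1$ and $|\omega|>h\rho$, all roots are real. Then $\cY^\circ\ge0$ by Proposition \ref{prop:Y}, and Lemma \ref{lem:symbol}$(ii)$ finishes the proof.

There remains the case $\gamma\le1$, $|\omega|\le h\rho$. From here on $M,Y,R,S,\beta_j$ are evaluated at the real point $(\omega,\eta)$. Set
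\[
\mathcal E_{\rm ev}:=\rho^{-b}\int\sigma\,{\sum}'|\beta_ju|^2 .
\]
By \eqref{en1}, Lemma \ref{lem:symbol} and Proposition \ref{prop:Y}$(ii)$,
\begin{equation}\label{en2}
c\,|u|_\partial^2+\frac\gamma8\int(1+\sigma\Gamma)|U|^2\le\int|F||U|+\eps\,\mathcal E_{\rm ev}.
\end{equation}

To estimate $\mathcal E_{\rm ev}$, freeze the equation on the imaginary axis,
\[
A_1\frac{dU}{dx_1}+(K^\circ+\sigma\cC^\circ)U=\widetilde F,\qquad
|\widetilde F|\le|F|+C\gamma(1+\sigma)|U| .
\]
Subtract $R$ times the second block row from the first. This eliminates $U_{II}$ and leaves
\[
\frac{du}{dx_1}+i(1+\sigma\chi^\circ)Mu+\sigma w^\circ Yu=f:=A^{-1}(\widetilde F_I-R\widetilde F_{II}).
\]
Take the real part of the scalar product with $Su$. The matrix $S$ is hermitian and independent of $x_1$, and $\chi^\circ$ is real. So Proposition \ref{prop:Y}$(i)$ yields
\[
\frac12\frac d{dx_1}\langle Su,u\rangle+{\sum}'\Big(1+\sigma\chi^\circ-\sigma\frac{\Re(w^\circ y_j)}{\Im k_j}\Big)|\beta_ju|^2=\Re\langle Sf,u\rangle .
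\]
By Proposition \ref{prop:Y}$(iii)$ and Lemma \ref{lem:symbol}$(iii)$,
\begin{equation}\label{margin}
\chi^\circ-\frac{\Re(w^\circ y_j)}{\Im k_j}\ge\kappa^{-2}-C\eps\ge\frac{\kappa^{-2}}2
\end{equation}
for small $\eps$. Also $\|S\|\le C\rho^b$ and $|Sf|\le C\rho^b|\widetilde F|$. Integrating over $I$ and using $\Gamma\ge c$ gives
\[
\mathcal E_{\rm ev}\le C\Big(|u|_\partial^2+\int|F||U|+\gamma\int(1+\sigma\Gamma)|U|^2\Big).
\]
Insert this in \eqref{en2}. For $\eps$ small, the first and last terms are absorbed by the left side.
\end{proof}

From now on $\eps$ is fixed.

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
For $\sigma=0$ the map $\cL_0:\cD\to L^2(I)$ is invertible. Indeed $A_1d/dx_1$ with the conditions \eqref{bc} is a direct sum of maximal accretive scalar operators, and $K-\gamma$ is skew-adjoint. Proposition \ref{prop:energy} applies to $\cL_{s\sigma}$ uniformly in $0\le s\le1$. By the method of continuity $\cL_\sigma$ is invertible, and
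\begin{equation}\label{res}
\gamma\,\big\|(1+\sigma\Gamma)^{1/2}\cL_\sigma^{-1}F\big\|_{L^2(I)}\le C\|F\|_{L^2(I)} .
\end{equation}
The inverse is holomorphic in $\Re\tau>0$.

One of the two factors of $\tau^2+\nu_j^2$ has modulus at least $\rho$. So the transforms satisfy $|V_j|\le\Gamma^{1/2}|U|$. From \eqref{q0} and $|q_1|\ge2^{-2m}$ one has $|W|\le C\Gamma^{1/2}|U|$. Plancherel's theorem now gives \eqref{stab}. For $F$ supported in $t\ge0$, the Paley--Wiener theorem shows that the solution is supported there and does not change when $\gamma$ is increased.
\end{proof}

\subsection{Finite speed}

\begin{lemma}\label{lem:complex}
There are $\gamma_0,c_0>0$ such that, for $\gamma\ge\gamma_0$ and real $\eta$, the symbol $\cC(\tau,\cdot)$ is holomorphic on the complex ball $|\widetilde\eta-\eta|<2c_0r$, and
\[
\|\cC(\tau,\widetilde\eta)-\cC(\tau,\eta)\|\le C|\widetilde\eta-\eta|\,(1+\Gamma)\qquad\text{for }|\widetilde\eta-\eta|\le c_0r .
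\]
\end{lemma}

\begin{proof}
One has $r\le C(|\tau|+\rho)$ and $|\tau^2+\nu_j^2|\ge c\,r(|\tau|+\rho)$. Replacing $\eta$ by $\widetilde\eta$ changes $\nu_j^2$ by at most $Cc_0r(|\tau|+\rho)$. For small $c_0$, each $\tau^2+\nu_j^2$ therefore keeps at least half its modulus on the ball.

It follows that $|\psi|\le C/r\le1/2$ there if $\gamma_0$ is large. Then $\|w\cY\|\le C/r^2$ and $\|\chi K\|\le C(\rho+r)^2/r$. So $\|\cC\|\le C(r+\rho^2/r)$ on the ball, and Cauchy's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Take $x_0=0$ and let $e=(e_1,e')$ be a unit vector. Conjugating the problem by $e^{\zeta e\cdot x}$ replaces $d/dx_1$ by $d/dx_1-\zeta e_1$ and $\eta$ by $\eta+i\zeta e'$. Let $\gamma\ge\gamma_0$ and $|\zeta|<2c_1\gamma$, where $c_1:=c/(1+\|\sigma\|_\infty)$ with $c$ small. By Lemma \ref{lem:complex}, the conjugation adds to $\cL_\sigma$ a matrix of norm at most
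\[
C|\zeta|\,(1+\|\sigma\|_\infty)(1+\sigma\Gamma).
\]
This is absorbed by the left side of \eqref{key}. So the conjugated operator is invertible and satisfies \eqref{res}.

Let $U_\zeta$ be the solution of the conjugated problem with source $e^{\zeta e\cdot x}F$. It is holomorphic in $\zeta$, and equals $e^{\zeta e\cdot x}U$ when $\zeta$ is imaginary. The equality therefore holds on the whole disk. The choice $\zeta=c_1\gamma$ yields
\[
\gamma\,\|e^{\gamma(c_1e\cdot x-t)}U\|_{L^2}\le C\,e^{\gamma c_1R_0}\|F\|_{L^2}.
\]
Letting $\gamma\to\infty$ shows that $U=0$ where $e\cdot x>R_0+t/c_1$.
\end{proof}

\section{Perfection, plane waves, and truncated layers}

\subsection{Perfection by a change of variable for each mode}\label{sec:perf}

\begin{proof}[Proof of Theorem \ref{main}$(iii)$]
Fix $\eta$ and $f\in L^2(\RR)$ supported in $I_0$. It suffices to prove that
\begin{equation}\label{match}
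\cL_\sigma^{-1}f=\cL_0^{-1}f\quad\text{on }I_0,\qquad\Re\tau>0 .
\end{equation}
Take first $\tau$ real and large, and write $\cL_0^{-1}f=(u^0,U^0_{II})$. Let $\Sigma$ be the primitive of $\sigma$ which vanishes on $I_0$. Define $U:=\cL_0^{-1}f$ on $I_0$, and outside $I_0$ set
\begin{equation}\label{conj}
u(x_1):=e^{-\Sigma(x_1)G}u^0(x_1),\qquad U_{II}:=-(\omega+H_{22})^{-1}H_{21}u .
\end{equation}
Outside $I_0$ the function $u^0$ satisfies \eqref{free}. Since $G$ commutes with $M$, the function $u$ satisfies \eqref{red} there. It is continuous at the ends of $I_0$, so $\cL_\sigma U=f$ on $\RR$.

As $\tau\to+\infty$ one has $iM/\tau\to A^{-1}$ and $G\to0$. Hence $u^0$ decays like $e^{-c\tau|x_1|}$, while $\|e^{-\Sigma G}\|$ grows at most like $e^{|x_1|}$. Thus $U\in\cD$, and $U=\cL_\sigma^{-1}f$ by uniqueness. This proves \eqref{match} for large real $\tau$. Both sides are holomorphic in $\Re\tau>0$, so the identity extends by analytic continuation.
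\end{proof}

\begin{remark}
On the mode $e^{-ikx_1}$, formula \eqref{conj} is the change of variable $x_1\mapsto x_1+\Sigma(x_1)\,g(k)/(ik)$. In \cite{HPR} the ratio $g(k)/(ik)$ equals $1/\tau$ for all modes.
\end{remark}

\subsection{Plane waves}

Suppose $\ell\ne0$ and $(\omega-kA_1+H)\Phi=0$. The first block of $\Phi$ is then an eigenvector of $M$ with eigenvalue $k$, hence of $Y$ with eigenvalue $y(\omega,k,\eta)$. Therefore $K\Phi=ikA_1\Phi$ and $\cY\Phi=yA_1\Phi$, so that
\begin{equation}\label{mode}
(K+\sigma\cC)\Phi=\big(ik+\sigma g(k)\big)A_1\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}$(iv)$]
By \eqref{mode}, $e^{-ikx_1-g(k)\Sigma}\Phi$ solves \eqref{ode} with $F=0$. Since $\chi$, $k$ and $y$ are real, \eqref{axis} gives $\Re g(k)=\eps y/|q_1|^2$. Finally $y=\ell^{2n}p_\omega^2\mathbf v$.
\end{proof}

\subsection{Reflection by a truncated layer}

For $\Re\tau>0$ let $\cE^\pm$ be the spectral subspaces of $M$ on which $\pm\Re(ik)>0$. They consist of the Cauchy data of the solutions of \eqref{free} which decay as $x_1\to\pm\infty$.

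\begin{lemma}\label{lem:sign}
If $\Re\tau>0$ and $k$ is a root with $\pm\Re(ik)>0$, then $\pm\Re g(k)>0$. At a regular point with $\omega\ne\nu_a$ for all $a$, one has $\Re g(k_j)\neq0$ for every root.
\end{lemma}

\begin{proof}
Take $I=\RR$ and $\sigma\geq0$ constant, and put $\mu:=ik+\sigma g(k)$. With $\Phi$ as in \eqref{mode} and $0\ne\phi\in C_0^\infty(\RR)$, apply \eqref{key} to $\phi(x_1/s)\,e^{-ix_1\Im\mu}\,\Phi$ and let $s\to\infty$. The result is
\[
\gamma(1+\sigma\Gamma)\le C|\Re\mu| .
\]
So $\Re\mu$ keeps its sign as $\sigma$ increases from $0$. Dividing by $\sigma$ and letting $\sigma\to\infty$ gives $\pm\Re g(k)\ge\gamma\Gamma/C$.

At a regular point, a real root has $\Re g(k_j)=\eps y_j/|q_1|^2$, which is nonzero by Proposition \ref{prop:Y}$(ii)$. A nonreal root occurs only for $|\omega|\le h\rho$, and then $|\Re g(k_j)|\ge\kappa^{-2}|\Im k_j|/2$ by \eqref{margin}.
\end{proof}

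\begin{proof}[Proof of Theorem \ref{main}$(v)$]
Put $\Theta:=ix_*M+\Sigma_*G$. We claim that, at the points of $\cK$ with $\Re\tau>0$,
\begin{equation}\label{decay}
\big\|e^{-\Theta}|_{\cE^+}\big\|+\big\|e^{\Theta}|_{\cE^-}\big\|\le C_\cK\,e^{-c_\cK\Sigma_*}.
\end{equation}
By compactness it is enough to prove this locally. Near a point with $\Re\tau>0$ the spaces $\cE^\pm$ vary continuously. On them the commuting matrices $\pm iM$ and $\pm G$ have spectrum in $\{\Re z\ge c\}$, by Lemma \ref{lem:sign}. This gives \eqref{decay}. Near a regular point of $\cK$ on the axis, $M$ is diagonalizable with bounded projectors, and $|\Re g(k_j)|\ge c$ by continuity. The signs are given by Lemma \ref{lem:sign}, and \eqref{decay} follows again.

Since $F$ is supported in $x_1<0$, the transforms at $x_1=0$ satisfy $u^0\in\cE^+$ and $u^{\rm ref}:=u-u^0\in\cE^-$. By \eqref{red}, the value of $u$ at $x_*$ is $e^{-\Theta}(u^0+u^{\rm ref})$. The boundary condition therefore reads
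\[
\pi_-e^{-\Theta}u^{\rm ref}=-\pi_-e^{-\Theta}u^0 .
\]
For $z\in\cE^-$, let $U_z$ be the corresponding free solution on $x_1<0$. The energy identity gives
\begin{equation}\label{flux}
\langle Az,z\rangle=-2\Re\tau\,\|U_z\|^2_{L^2(x_1<0)}\le0,
\end{equation}
whence $|z|\le C|\pi_-z|$. Taking $z=e^{-\Theta}u^{\rm ref}$ yields $|e^{-\Theta}u^{\rm ref}|\le C|e^{-\Theta}u^0|$. Two applications of \eqref{decay} prove the stated bound.

In particular $u^{\rm ref}\to0$ as $\Sigma_*\to\infty$, for each $(\tau,\eta)$ with $\Re\tau=\gamma$. By \eqref{flux}, the transform of $U-U^0$ then tends to zero in $L^2(x_1<0)$. The bound \eqref{res} is independent of $\sigma$, so dominated convergence completes the proof.
\end{proof}

\medskip\noindent
{\bf Summary.} Backward waves and resonances are no obstruction to a stable planar layer for the systems \eqref{sys}. The term $w\cY$ damps each wave along its normal group velocity. The lossless term $\chi K$ outweighs the poles of $w$ and supplies the margin needed for the evanescent waves.

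\medskip\noindent
{\bf Open problems.} {\bf 1.} The construction is not optimized, and we make no claim about its numerical efficiency. Our choice of $m$ is of order $N^2$, the rate $\alpha$ tends to zero at high frequency, and the absorption comes with a real stretching which shortens the waves. It would be useful to find the smallest layer for a given plasma. {\bf 2.} The rate $\alpha$ vanishes where sheets of the characteristic variety cross, as on optic axes. We do not know whether this can always be avoided. {\bf 3.} The positivity in \eqref{foster} uses $B=-B^*$. Media with losses are not covered.

\end{document}
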